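\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sr}{\mathfrak{s}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Asymptotic Stability of Uniform Adiabatic Shearing\\ of Thermoviscous Fluids and Thermoviscoplastic Solids\\ in Three Dimensions}
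\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an incompressible material which is heated by its own deformation, conducts no heat, and has flow stress $\theta^{-\alpha}\gamma^m\dot\gamma^n$. This is the standard model for adiabatic shear bands, and it contains the Navier--Stokes fluid with temperature-dependent viscosity of Dafermos and Hsiao. The nonlinear stability theory of its uniform shearing solution has been confined to one space dimension. We prove that uniform shearing is asymptotically stable against small, analytic, fully three-dimensional perturbations in a shear-periodic box whenever the one-dimensional criterion $-\alpha+m+n>0$ holds, and we give explicit algebraic decay rates. The initial Reynolds number is arbitrary, and the result covers the net softening regime, in which the Reynolds number tends to infinity. The proof uses coordinates which are Lagrangian only for modes near their critical time.
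\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the adiabatic motion of an incompressible thermoviscoplastic material, for $x\in\R^3$:
\begin{equation}\label{system}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla P=\dv\big(\mu(\theta)\gamma^m\sr^{n-1}\,\sS u\big),\qquad \dv u=0,\\
\partial_t\theta+u\cdot\nabla\theta=\mu(\theta)\gamma^m\sr^{n+1},\\
\partial_t\gamma+u\cdot\nabla\gamma=\sr .
\end{cases}
\end{equation}
Here $u$ is the velocity, $P$ the pressure, $\theta>0$ the temperature and $\gamma>0$ the accumulated strain. We write $\sS u\coloneqq\nabla u+(\nabla u)^T$, and $\sr\coloneqq(\frac12\sS u:\sS u)^{1/2}$ is the shear rate. Throughout the paper we assume that
\begin{equation}\label{hyp}
\mu(\theta)=\theta^{-\alpha}\mu_*(1/\theta),\qquad n>0,\qquad \alpha>-1,\qquad m>-1,\qquad \alpha+m\ge-1,
\end{equation}
where $\mu_*$ is positive and real analytic on $[0,\infty)$. The exponents $\alpha$, $m$ and $n$ measure thermal softening, strain hardening and strain-rate sensitivity. Constant $\mu_*$ gives the power law used for metals at high strain rates \cite{MC,Wright}, and \eqref{hyp} includes all $\alpha\ge0$, $m>-1$, $n>0$. For $n=1$ and $m=0$, \eqref{system} is the Navier--Stokes system with viscous heating and viscosity $\mu(\theta)$. The Arrhenius law $e^{B/\theta}$ for liquids and the Sutherland law $\theta^{3/2}/(\theta+B)$ for gases, with $B>0$, both satisfy \eqref{hyp}.

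We are concerned with the \emph{uniform shearing solution}
\begin{equation}\label{base}
\bar u=x_2e_1,\qquad \bar\gamma(t)=t+\gamma_0,\qquad \frac{d\bar\theta}{dt}=\mu(\bar\theta)\bar\gamma^m,\quad\bar\theta(0)=\theta_0 ,
\end{equation}
where $\gamma_0,\theta_0>0$. It is called asymptotically stable if nearby solutions satisfy $\nabla u\to\nabla\bar u$, $\theta/\bar\theta\to1$ and $\gamma/\bar\gamma\to1$. Its loss of stability is the classical explanation of adiabatic shear bands. The relevant parameter is
\[
q\coloneqq-\alpha+m+n .
\]

For one-dimensional motions $u=u_1(t,x_2)e_1$ between two plates, Dafermos and Hsiao \cite{DH} proved stability for Newtonian fluids under hypotheses on $\mu$ that correspond to $q>0$. Tzavaras proved stability for $q>0$ when $m=0$ \cite{T1} and when $\alpha=0$ \cite{T2}. These theorems allow large data. In the opposite range, Bertsch, Peletier and Verduyn Lunel \cite{BPV} studied the formation of bands from large perturbations, and Lee, Katsaounis and Tzavaras \cite{LKT} constructed self-similar localizing solutions. The sign of $q$ appears as the threshold in the analyses of Molinari and Clifton \cite{MC} and Fressengeas and Molinari \cite{FM}, and in the formal effective equation of Katsaounis and Tzavaras \cite{KT}. See \cite[Section 2]{LKT} for a review. All of this work is one-dimensional. Three-dimensional perturbations have been examined by linearization with frozen coefficients, notably by Anand, Kim and Shawki \cite{AKS}. We know of no nonlinear stability theorem for \eqref{base} in two or three dimensions when the viscosity depends on $\theta$ or $\gamma$.

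There are reasons to doubt that the one-dimensional criterion survives. If $\alpha>m$, the viscosity of \eqref{base} tends to zero, so the perturbation evolves around a three-dimensional Couette flow with unbounded Reynolds number. At constant viscosity $\nu$, the Sobolev stability theorems for this flow \cite{BGM,WZ} require perturbations of size at most $O(\nu)$. Here the perturbation can decay much more slowly than the viscosity. Moreover, $\theta$ and $\gamma$ do not diffuse. They are drawn into thin layers, which can produce the \emph{echoes} known from inviscid damping \cite{BM} and Landau damping \cite{MV}. Echoes of a non-diffusive scalar in a viscous fluid have been controlled in two dimensions when the scalar acts through buoyancy \cite{MSZ,SZZ}. In \eqref{system} the scalars enter the coefficient of the highest order term.

We work in the shear-periodic box of Lees and Edwards \cite{LE}. A function is \emph{shear-periodic} if at time $t$ it is periodic with respect to the lattice generated by $2\pi e_1$, $2\pi(e_2+te_1)$ and $2\pi e_3$. We require this of $u-\bar u$, $P$, $\theta$ and $\gamma$. To state the decay rate, set
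\begin{equation}\label{Ac}
h\coloneqq\frac{1+m}{1+\alpha},\qquad
A(c)\coloneqq\begin{pmatrix}1+m&-hm\\0&1\end{pmatrix}+c\begin{pmatrix}h(n+1)\\1\end{pmatrix}\begin{pmatrix}-\alpha&m\end{pmatrix},
\end{equation}
and let $a_*$ be the smallest real part of an eigenvalue of $A(c)$ as $c$ ranges over $[0,1/n]$. We write $\jb{z}\coloneqq1+|z|$, and $v_\perp\coloneqq(v_2,v_3)$ for a vector $v$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp} and $q>0$. Then $0<a_*\le1$. For all $\theta_0,\gamma_0,\sigma_0>0$ and $p\in(0,a_*)$ there exist $\epsilon_0,C>0$ with the following property. Let
\[
u(0)=x_2e_1+v_{in},\qquad\theta(0)=\theta_0(1+\zeta_{in,1}),\qquad\gamma(0)=\gamma_0(1+\zeta_{in,2}),
\]
where $v_{in}$ and $\zeta_{in}$ are real and $2\pi$-periodic, $v_{in}$ is divergence free with mean zero, and
\begin{equation}\label{data}
\sum_{\xi\in\Z^3}e^{\sigma_0|\xi|}\big(|\hat v_{in}(\xi)|+|\hat\zeta_{in}(\xi)|\big)=\epsilon\le\epsilon_0 .
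\end{equation}
Then \eqref{system} has a global smooth shear-periodic solution, and $(u,\theta,\gamma)$ is unique among smooth shear-periodic solutions. With $v=u-x_2e_1$, we have for all $t\ge0$
\begin{equation}\label{decay}
\begin{split}
\|\theta/\bar\theta-1\|_{L^\infty}+\|\gamma/\bar\gamma-1\|_{L^\infty}+\|v\|_{W^{1,\infty}}&\le C\epsilon\jb t^{-p},\\
\|v_\perp\|_{W^{1,\infty}}+\|\partial_{x_1}v_1\|_{L^\infty}&\le C\epsilon\jb t^{-1-p},\\
\|\partial_{x_1}v_\perp\|_{L^\infty}&\le C\epsilon\jb t^{-2-p}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
If $m=0$, then $a_*=\min\{1,\frac{n-\alpha}{n(1+\alpha)}\}$. In particular, the Newtonian fluid with $\mu=\theta^{-\alpha}$ is stable in three dimensions for all $|\alpha|<1$. No largeness of $\mu$ is assumed. The two-dimensional theorem follows by taking data independent of $x_3$ with $v_3=0$.
\end{remark}

\begin{remark}
For $q<0$ the matrix $A(1/n)$ has a negative eigenvalue. For the power law with $q<0$ and either $m=0$ or $\alpha=0$, uniform shearing is known to be linearly unstable already in one dimension \cite[Section 2.3]{LKT}. Theorem \ref{main} thus shows that small analytic three-dimensional perturbations do not lower the one-dimensional threshold. We do not treat rigid walls or data of finite regularity.
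\end{remark}

Section \ref{outline} reduces Theorem \ref{main} to two linear propositions and one nonlinear lemma. These are proved in Sections \ref{linear} and \ref{nonlinear}, and the product estimates are collected in the Appendix.

\section{Outline}\label{outline}

We construct the solution by a fixed point argument, together with a system of coordinates adapted to it. We use Kelvin's sheared Fourier modes \cite{Kelvin} and a slowly decreasing radius of analyticity, as in \cite{MV,GNR}. On modes independent of $x_1$, our coordinates are a version of those in \cite{BM,BGM}. The additional ingredient is that the coordinates follow each of the other modes during a window around its critical time. This device is related to the good unknown of Alinhac \cite{Alinhac} and to the Lagrangian mean of Andrews and McIntyre \cite{AM}.

We first fix the exponents. Since $A(c)-A(0)$ is $c$ times a matrix of rank at most one, the trace and determinant of $A(c)$ are affine in $c$. At the endpoints,
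\[
\tr A(0)=2+m,\quad\det A(0)=1+m,\quad\tr A(\tfrac1n)=\frac{1+\alpha+m+q/n}{1+\alpha},\quad\det A(\tfrac1n)=\frac{hq}{n}.
\]
All four numbers are positive, so $a_*>0$. Also $a_*\le1$, because $1$ is an eigenvalue of $A(0)$. It suffices to prove the theorem for $p>a_*/2$, and we fix $a_1,a_2$ with
\[
p<a_1<a_2<a_*<2p .
\]
A small $\delta>0$ will be chosen in Section \ref{linear}. Implicit constants may depend on all the fixed parameters, but never on $t$, on the frequency or on $\epsilon$. Constants $C$ appearing \emph{in exponents} are independent of $\delta$. Repeated indices are summed.

\subsection{Relative Perturbations and Adapted Coordinates}

Set
\[
\nu(t)\coloneqq\mu(\bar\theta)\bar\gamma^m,\qquad\bar h(t)\coloneqq\bar\gamma\nu/\bar\theta,\qquad\ell(t)\coloneqq\big(\bar\theta\mu'(\bar\theta)/\mu(\bar\theta),\,m\big).
\]
By \eqref{base}, $\int_{\theta_0}^{\bar\theta}d\theta/\mu=(\bar\gamma^{1+m}-\gamma_0^{1+m})/(1+m)$. The left side is asymptotic to $\bar\theta/((1+\alpha)\mu(\bar\theta))$ for large $\bar\theta$. Hence $\bar\theta\approx\jb t^h$, and
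\begin{equation}\label{coeff}
\nu\approx\jb t^{h-1},\qquad|\dot\ell|\lesssim\jb t^{-1},\qquad\bar h\to h,\quad\ell\to(-\alpha,m)\quad\text{as }t\to\infty .
\end{equation}
Following \cite{MC,FM}, we use relative perturbations:
\[
u=x_2e_1+v,\qquad\theta=\bar\theta(1+\zeta_1),\qquad\gamma=\bar\gamma(1+\zeta_2).
\]
Let $E=e_1\otimes e_2+e_2\otimes e_1$. For a symmetric matrix $S$, put $\sr=(1+2S_{12}+\frac12S:S)^{1/2}$ and
\begin{gather*}
\mathcal M\coloneqq\frac{\mu(\bar\theta(1+\zeta_1))}{\mu(\bar\theta)}(1+\zeta_2)^m\sr^{n-1},\qquad
\tau(\zeta,S)\coloneqq\mathcal M\,(E+S)-E,\\
H(\zeta,S)\coloneqq\big(\bar h(\mathcal M\sr^2-1-\zeta_1),\ \sr-1-\zeta_2\big).
\end{gather*}
With $D_t=\partial_t+u\cdot\nabla_x$, the system \eqref{system} becomes
\begin{equation}\label{pert}
D_tv+v_2e_1+\nabla_xP=\nu\dv_x\tau(\zeta,\sS v),\qquad\dv_xv=0,\qquad\bar\gamma D_t\zeta=H(\zeta,\sS v).
\end{equation}
By \eqref{hyp}, the functions $\mathcal M$, $\tau$ and $H$ are holomorphic and bounded on a fixed neighborhood of $(\zeta,S)=0$, uniformly in $t$. Both $\tau$ and $H$ vanish at the origin, and their linear parts are
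\begin{equation}\label{linparts}
\tau^L=S+\big(\ell\cdot\zeta+(n-1)S_{12}\big)E,\qquad
H^L=\big(\bar h(\ell\cdot\zeta+(n+1)S_{12}-\zeta_1),\ S_{12}-\zeta_2\big).
\end{equation}

We now write $x=X+\chi(t,X)$, with $\chi$ shear-periodic and $\nabla\chi$ small, and regard $v$, $\zeta$ and $P$ as functions of $(t,X)$. From here on, $\nabla$, $\partial_i$ and $\sS$ refer to $X$. Define
\[
\D\coloneqq\partial_t+X_2\partial_1,\qquad\sM\coloneqq I+\nabla\chi,\quad(\nabla\chi)_{ij}=\partial_i\chi_j,\qquad J\coloneqq\det\sM,\qquad\nabla^\chi\coloneqq\sM^{-1}\nabla .
\]
Thus $\nabla^\chi=\nabla_x$, and we define $\dv^\chi$ and $\sS^\chi$ accordingly. We have $D_t=\D+r\cdot\nabla$ exactly when $(\D+r\cdot\nabla)(X+\chi)=u$. So \eqref{pert} is equivalent to
\begin{equation}\label{ale}
\begin{cases}
\D\chi-\chi_2e_1+r=v-r\cdot\nabla\chi,\\
(\D+r\cdot\nabla)v+v_2e_1+\nabla^\chi P=\nu\dv^\chi\tau^\chi,\qquad\dv^\chi v=0,\\
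\bar\gamma(\D+r\cdot\nabla)\zeta=H(\zeta,\sS^\chi v),
\end{cases}
\end{equation}
where $\tau^\chi\coloneqq\tau(\zeta,\sS^\chi v)$. The first line is one equation for the two fields $\chi$ and $r$. The choice $\chi=0$ gives Eulerian coordinates, and $r=0$ gives Lagrangian ones. We will make a different choice for each Fourier mode.

A shear-periodic function has the expansion
\[
f=\sum_{\xi\in\Z^3}\hat f(t,\xi)e^{iK\cdot X},\qquad\xi=(k,\eta,\xi_3),\qquad K\coloneqq(k,\eta-kt,\xi_3),
\]
and $\D$ acts as $\partial_t$ on the coefficients. Note that $|K|\ge1$ if $\xi\ne0$. Let $\PP$ be the orthogonal projection onto divergence free fields of mean zero, so that its kernel is spanned by gradients and constants. Let $f^\circ$ denote $f$ with the mode $\xi=0$ removed. We use the weights
\begin{gather*}
\lambda\coloneqq\frac{\jb\xi}{\jb t},\qquad\kappa\coloneqq\min(1,\lambda),\qquad\Phi\coloneqq\nu\jb K+\frac{\lambda}{\jb K},\\
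W\coloneqq\jb\xi^6e^{\sigma(t)\jb\xi},\qquad\sigma(t)\coloneqq\frac{\sigma_0}4\big(1+\jb t^{-\delta}\big).
\end{gather*}
For $a\ge0$ and a positive weight $M(t,\xi)$, let $\OO_a(M)$ be the Banach space of shear-periodic functions whose coefficients are continuous in $t$ and satisfy
\[
\|f\|_{a,M}\coloneqq\sum_{\xi}\sup_{t\ge0}\frac{\jb t^aW|\hat f|}{M}<\infty .
\]
Let $\A_a(M)$ be the space of vector fields $f\in\OO_a(M)$ with $f_\perp\in\OO_a(\kappa M)$. We call $f$ \emph{long} if $\hat f(t,\xi)=0$ whenever $\jb K>\jb t/4$. Long functions vanish at $t=0$.

Let $\mathcal C$ be the space of pairs $(\chi,r)$ such that $\chi$ is long, has $C^1$ coefficients, satisfies $\hat\chi_1=0$ for $k=0$, and
\begin{equation}\label{C}
\chi\in\OO_p\Big(\frac1{\jb K}\Big),\qquad\D\chi,\ r_\perp\in\OO_p\Big(\frac\lambda{\jb K}\Big),\qquad\rho\coloneqq r_1-\jb tr_2\in\OO_p\Big(\frac{\jb\xi}{\jb K+\jb t}\Big).
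\end{equation}
Our unknown $U=(\zeta,v,\chi,r)$ lies in
\[
\X\coloneqq\OO_p(1)\times\A_p(\jb K^{-1})\times\mathcal C .
\]
Each of these spaces carries the sum of the norms in its definition.

\begin{theorem}\label{moving}
Under the assumptions of Theorem \ref{main}, \eqref{ale} has a real classical solution $U\in\X$ with $(\zeta,v)(0)=(\zeta_{in},v_{in})$ and $\|U\|_\X\lesssim\epsilon$.
\end{theorem}

\subsection{Outline of the Linearized Problem}

The linearization of \eqref{pert}, with sources $F$ and $g$, is
\begin{equation}\label{lin}
\begin{cases}
\PP\big(\D w+w_2e_1-\nu\dv\tau^L(\zeta,\sS w)-F\big)=0,\qquad w=\PP w,\\
\D\zeta=\bar\gamma^{-1}H^L(\zeta,\sS w)+g,\\
(\zeta,w)(0)=(\zeta_{in},v_{in}).
\end{cases}
\end{equation}

\begin{proposition}\label{linprop}
Let $\delta$ be sufficiently small. If $F\in\A_{2p}(\Phi)$ and $g\in\OO_{2p}(\lambda)$, then the solution of \eqref{lin} satisfies
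\[
\|\zeta\|_{\OO_{a_1}(1)}+\|w\|_{\A_{a_1}(\jb K^{-1})}\lesssim\epsilon+\|F\|_{\A_{2p}(\Phi)}+\|g\|_{\OO_{2p}(\lambda)} .
\]
\end{proposition}

The second linear result selects the coordinates. The Eulerian choice $r=v$ does not give the bound on $\rho$ in \eqref{C} when $|K|\ll t$. For $k\ne0$ this happens near the critical time $t=\eta/k$, where echoes are produced. We therefore transfer such modes from $r$ to $\chi$.

\begin{proposition}\label{gauge}
Let $\delta$ be sufficiently small. There is a bounded linear map $\mathcal R$ from the space of vector fields $\tilde v$ with
\[
\tilde v_1\in\OO_{a_1}\big((1+\lambda)\jb K^{-1}\big),\qquad\tilde v_\perp\in\OO_{a_1}\big(\lambda\jb K^{-1}\big)
\]
to $\mathcal C$, such that $(\chi,r)=\mathcal R\tilde v$ solves $\D\chi-\chi_2e_1+r=\tilde v$. It maps real fields to real fields.
\end{proposition}

\subsection{Outline of the Nonlinear Problem}

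In the new coordinates $v$ is not divergence free, and the role of $w$ is played by $\PP(\sM v)$. For small $U\in\X$, define a vector field $d=d(U)$ by
\begin{equation}\label{d}
\PP d=-\PP(v_j\nabla\chi_j),\qquad\dv d=(\dv v-\dv^\chi v)^\circ,\qquad\hat d(t,0)=-\widehat{(J-1)v}(t,0).
\end{equation}
At the fixed point, $d$ will equal $v-\PP(\sM v)$. Define also
\begin{align}
F(U)&\coloneqq\big(d_1e_2-d_2e_1\big)^\circ+\PP\big(v_j\nabla\D\chi_j-v_2\nabla\chi_1\big)-\sM(r\cdot\nabla v)\notag\\
&\qquad+\nu\Big(\sM\dv^\chi\tau^\chi-\dv\tau^L\big(\zeta,\sS(v-d)\big)\Big),\label{F}\\
g(U)&\coloneqq-r\cdot\nabla\zeta+\bar\gamma^{-1}\Big(H(\zeta,\sS^\chi v)-H^L\big(\zeta,\sS(v-d)\big)\Big).\label{g}
\end{align}

\begin{lemma}\label{key}
The map $U\mapsto(d,F,g,r\cdot\nabla\chi)$ is holomorphic from a ball around $0$ in $\X$ into
\[
\A_{2p}(\jb K^{-1})\times\A_{2p}(\Phi)\times\OO_{2p}(\lambda)\times\OO_{2p}(\lambda\jb K^{-1}),
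\]
and its value has norm $\lesssim\|U\|_\X^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{moving}]
Given a small $U\in\X$, let $(\zeta',w)$ solve \eqref{lin} with sources $F(U)$ and $g(U)$. Set
\[
v'=w+d(U),\qquad(\chi',r')=\mathcal R(v'-r\cdot\nabla\chi).
\]
By Propositions \ref{linprop} and \ref{gauge} and Lemma \ref{key}, we have $U'=U_0+\mathcal N(U)$, where $\|U_0\|_\X\lesssim\epsilon$ and $\mathcal N$ is holomorphic with $\|\mathcal N(U)\|_\X\lesssim\|U\|_\X^2$. By Cauchy's inequality, $U\mapsto U'$ is a contraction of a ball of radius $C\epsilon$ when $\epsilon_0$ is small. It preserves real fields, so it has a real fixed point $U$.

The first and third lines of \eqref{ale} hold by construction. So do the initial conditions, since $\chi$ and $d$ vanish at $t=0$. As $\|\nabla\chi\|_{L^\infty}\lesssim\epsilon$, the map $X\mapsto x$ is a diffeomorphism commuting with the lattice translations. From $v=w+d$ and \eqref{d} we obtain
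\[
\PP(\sM v)=w,\qquad(\dv^\chi v)^\circ=0,\qquad\widehat{Jv}(t,0)=0 .
\]
Thus $\dv_xv$ is constant in space, and so it vanishes by periodicity. Also $v$ has mean zero with respect to $dx$.

We next check that $v$ is $C^1$ in time. For the given $\chi$, \eqref{d} defines at each time a linear operator $v\mapsto d=\mathbf d_tv$. The curl and divergence of $d$ are products of $\nabla v$ with power series in $\nabla\chi$ without constant term. Hence $\mathbf d_t$ has norm $\lesssim\epsilon$ with respect to $\sum\jb K|\hat v|$. These norms are locally uniformly equivalent in $t$. The operator $\mathbf d_t$ is $C^1$ in $t$, because $|\dot K|\le|K|$ and $\widehat{\nabla\chi}$ is $C^1$ with values in $\ell^1$. Since $w$ is $C^1$ by \eqref{lin}, so is $v=(I-\mathbf d_t)^{-1}w$.

It remains to derive the momentum equation. The operator $\mathcal Lf\coloneqq\D f+f_1e_2$ satisfies $\mathcal L\nabla=\nabla\D$, so it preserves the kernel of $\PP$. That kernel contains $\sM v-w=v+v_j\nabla\chi_j-w$. Applying $\mathcal L$ to this field gives
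\[
\PP(\sM\D v)=\PP\big(\D w-d_1e_2-v_j\nabla\D\chi_j\big).
\]
Together with $\sM e_1=e_1+\nabla\chi_1$ and \eqref{F}, this yields
\[
\PP\,\sM\big((\D+r\cdot\nabla)v+v_2e_1-\nu\dv^\chi\tau^\chi\big)=\PP\big(\D w+w_2e_1-\nu\dv\tau^L(\zeta,\sS w)-F\big)=0 .
\]
Hence there are a shear-periodic function $P$ and a vector $c(t)$ such that
\[
D_tv+v_2e_1+\nabla_xP-\nu\dv_x\tau^\chi=\sM^{-1}c=c_j\nabla_xX_j .
\]
Average over a period cell in $x$. The left side gives $0$, because $v$ is divergence free and has mean zero at all times. The right side gives $c$, because $X-x$ is periodic. So $c=0$.
\end{proof}

\subsection{Proof of Main Theorem}

Theorem \ref{moving} gives a classical solution of \eqref{pert} which is smooth in $x$. The equations then make it smooth in $t$. If $f\in\OO_p(\kappa^j)$ with $0\le j\le2$, then $\|f(t)\|_{L^\infty}\le\jb t^{-p-j}\|f\|_{p,\kappa^j}$. By the definition of $\X$ and by \eqref{chain} below,
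\[
\zeta,\ v,\ \nabla^\chi v\in\OO_p(1),\qquad v_\perp,\ \nabla^\chi v_\perp,\ \partial_1^\chi v_1\in\OO_p(\kappa),\qquad\partial_1^\chi v_\perp\in\OO_p(\kappa^2),
\]
with norms $\lesssim\epsilon$. This proves \eqref{decay}.

For uniqueness we return to the variable $x$. Let $n_0\coloneqq\min(1,n)$, and note that
\[
\tau^L(0,S):S=|S|^2+2(n-1)S_{12}^2\ge n_0|S|^2 .
\]
So $(\tau(\zeta,S)-\tau(\zeta,S')):(S-S')\ge\frac{n_0}2|S-S'|^2$ on a fixed ball around the origin. Suppose that a second smooth solution $(v',\zeta')$ agrees with ours at some time. For a short time afterwards, both $(\zeta,\sS v)$ and $(\zeta',\sS v')$ lie in this ball. On a period cell we have $\|\sS(v-v')\|_{L^2}^2=2\|\nabla(v-v')\|_{L^2}^2$. The energy estimate for $N=\|(v-v',\zeta-\zeta')\|_{L^2}$ is therefore
\[
\tfrac12\tfrac{d}{dt}N^2+\tfrac{n_0}2\nu\|\nabla(v-v')\|_{L^2}^2\le CN\big(N+\|\nabla(v-v')\|_{L^2}\big).
\]
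Young's and Gronwall's inequalities give $N=0$, and uniqueness follows by continuation. \qed

\section{Linear Estimates}\label{linear}

In this section we fix $\xi$ and omit the hats. Both propositions follow by summing over $\xi$ estimates which are uniform in $\xi$.

Between two times $s\le t$, each of $\jb t$, $\lambda$ and $\jb K$ changes by a factor of at most $\jb{t-s}$. For $\jb K$ this follows from $|\dot K|=|k|\le|K|$. The gain from the decreasing radius is
\begin{equation}\label{G}
\G(t,s)\coloneqq\frac{W(t)}{W(s)}=\exp\Big(-\sigma_1\int_s^t\jb{s'}^{-\delta}\lambda(s')\,ds'\Big)\le\exp\big(-\sigma_1\jb t^{-\delta}\lambda(t)(t-s)\big),
\end{equation}
where $\sigma_1=\sigma_0\delta/4$. The identity in \eqref{G} gives the first of the following bounds, and the inequality gives the second:
\begin{equation}\label{gain}
\int_0^t\G(t,s)^{1/2}\lambda(s)\,ds\lesssim\jb t^\delta,\qquad\jb{t-s}^j\G(t,s)^{1/2}\lesssim_j\jb t^{j\delta}\quad\text{if }\lambda(t)\gtrsim1,\ j\ge0 .
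\end{equation}
Moreover, $\G(t,0)\lesssim_j\jb t^{-j}$ for every $j$ as long as $\lambda(t)\gtrsim1$.

\subsection{The Mode Equations}

For $\xi\ne0$, define
\[
\omega=\frac K{|K|},\qquad\Gamma=\nu|K|^2,\qquad\se=E\omega-2\omega_1\omega_2\,\omega,\qquad Q=I+(n-1)\se\otimes\se,\qquad Bw=w_2(2\omega_1\omega-e_1).
\]
The vector $\se$ is the projection of $E\omega$ onto the plane orthogonal to $\omega$. We have
\begin{equation}\label{e}
|\se|^2=\omega_1^2+\omega_2^2-4\omega_1^2\omega_2^2\le1,\qquad|\se_2|,\,|\se_3|\le|\omega_1|,\qquad Q\ge n_0I,\qquad|Bw|=|w_2| .
\end{equation}
The constraint $K\cdot w=0$ gives $K\cdot\dot w=kw_2$ and $(\sS w)_{12}=i|K|\,\se\cdot w$. Hence the first line of \eqref{lin} reads
\begin{equation}\label{w}
\dot w+\Gamma Qw=Bw+i\Gamma|K|^{-1}(\ell\cdot\zeta)\se+\PP F .
\end{equation}
Conversely, \eqref{w} propagates the constraint. For $\xi=0$ we have $w=0$, and all statements about the velocity below are to be ignored.

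\begin{lemma}\label{prop}
Solutions of $\dot w+\Gamma Qw=Bw$ satisfy, for $s\le t$,
\[
|w(t)|\lesssim\jb{t-s}^C\exp\Big(-\frac{n_0}2\int_s^t\Gamma\Big)|w(s)| .
\]
\end{lemma}

\begin{proof}
Fix $s$ and $t$. On $[s,t]$, define
\[
b=|\omega_1|+\jb{t-s}^{-1},\qquad\mathcal E=|w|^2+c_0^2b^{-2}|w_2|^2,\qquad c_0=\frac{n_0}{1+|n-1|}.
\]
Then $|\dot b|\le\omega_1^2\le b^2$ and $|w|^2\le\mathcal E\le2\jb{t-s}^2|w|^2$. By \eqref{e},
\begin{align*}
\tfrac12(|w|^2)^{\displaystyle\cdot}&\le-n_0\Gamma|w|^2+|w||w_2|,\\
\tfrac12(|w_2|^2)^{\displaystyle\cdot}&\le-\Gamma|w_2|^2+|n-1|\,\Gamma b\,|w||w_2|+2b|w_2|^2 .
\end{align*}
Since $|w||w_2|\le b\mathcal E/(2c_0)$, we obtain $\frac12\dot{\mathcal E}\le(-\frac{n_0}2\Gamma+Cb)\mathcal E$. If $k=0$, then $\omega_1=0$. Otherwise $|\omega_1(s')|\le(1+(s'-\eta/k)^2)^{-1/2}$. In both cases $\int_s^tb\le1+2\log\jb{t-s}$, and the lemma follows.
\end{proof}

We now begin the proof of Proposition \ref{linprop}. By linearity we may normalize the given mode so that $W(|\zeta|+|K||w|)\le1$ at $t=0$, and
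\begin{equation}\label{normal}
W|F|\le\jb t^{-2p}\Phi,\qquad W|F_\perp|\le\jb t^{-2p}\kappa\Phi,\qquad W|g|\le\jb t^{-2p}\lambda .
\end{equation}
Note that $|K|\Phi\approx\Gamma+\lambda$ for $\xi\neq0$. With $y\coloneqq|K|w$, we must prove that
\begin{equation}\label{goal}
|\zeta|+|y|+\kappa^{-1}|y_\perp|\lesssim\mathcal W,\qquad\mathcal W\coloneqq\jb t^{-a_1}W^{-1}.
\end{equation}
Let $L\ge2$ be a large constant, and define $t_\xi$ by $\jb{t_\xi}=L\jb\xi$.

\subsection{Early Times}

Let $t\le t_\xi$, so that $\kappa\ge1/L$. In this subsection the implicit constants may depend on $L$, but the exponents $C$ do not. Set
\[
N(t)=1+\sup_{s\le t}\jb s^{a_2}W(s)|\zeta(s)| .
\]
Duhamel's formula for \eqref{w}, Lemma \ref{prop} and \eqref{gain} give
\begin{equation}\label{earlyw}
\begin{split}
W|y|(t)&\lesssim\jb t^C\G(t,0)+\jb t^{-a_2}N(t)\int_0^t\jb{t-s}^C\G(t,s)\,e^{-\frac{n_0}2\int_s^t\Gamma}\,(\Gamma+\lambda)(s)\,ds\\
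&\lesssim\jb t^{-a_2+C\delta}N(t).
\end{split}
\end{equation}
The equation $\dot\zeta=\bar\gamma^{-1}H^L(\zeta,0)$ has coefficients of size $O(\jb t^{-1})$, so its propagator is bounded by $\jb{t-s}^C$. The remaining terms in the equation for $\zeta$ are $O(\jb t^{-1}|y|)+g$. Therefore
\[
\jb t^{a_2}W|\zeta|(t)\lesssim1+\jb t^{a_2-2p+C\delta}+\int_0^t\jb{t-s}^C\G(t,s)\jb s^{C\delta-1}N(s)\,ds .
\]
For small $\delta$ the second term is bounded. By \eqref{gain}, the integral is $\lesssim\jb t^{C\delta-1}N(t)\le\jb t^{-1/2}N(t)$. Its contribution is thus at most $N(t)/2$ for $t\ge T_0$, where $T_0$ is independent of $\xi$. On $[0,T_0]$ we use Gronwall's inequality instead. We conclude that $N\lesssim1$ on $[0,t_\xi]$. If $C\delta\le a_2-a_1$, then \eqref{earlyw} gives \eqref{goal} for $t\le t_\xi$.

\subsection{Late Times}

Let $t\ge t_\xi$, so that $\kappa=\lambda\le1/L$ and $\jb t\ge L$. The implicit constants are now independent of $L$. We write $o_L$ for constants which tend to zero as $L\to\infty$, uniformly in $\xi$.

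If $k\ne0$, then $|K|\ge\jb t-\jb\xi\ge\jb t/2$. For all $\xi\ne0$ we therefore have $|K|\ge\jb\xi/2$ and $\Gamma\gtrsim\jb t^h\lambda$. Since $h>0$,
\begin{equation}\label{late}
|\dot\omega|\le|\omega_1|\le2\lambda,\qquad\jb t^{-1}\le\lambda\le o_L\Gamma .
\end{equation}
The velocity now relaxes quickly to its quasi-static value, as in the formal expansion of \cite{KT}. We measure the deviation by
\[
z\coloneqq y-i(\ell\cdot\zeta)Q^{-1}\se .
\]
Then
\[
(\sS w)_{12}=i\,\se\cdot z-c\,\ell\cdot\zeta,\qquad c\coloneqq\se\cdot Q^{-1}\se=\frac{|\se|^2}{1+(n-1)|\se|^2}\in\Big[0,\frac1n\Big].
\]
If $k=0$, then $c$ is a constant $c_\xi$. If $k\ne0$, then $|\omega_1|,|\omega_3|\le2\lambda$, so $|c-c_\xi|\le o_L$ with $c_\xi=1/n$. For $\xi=0$ we take $c_\xi=0$. Comparing \eqref{linparts} with \eqref{Ac} and using \eqref{coeff}, we find
\begin{equation}\label{slow}
|\dot\zeta+\bar\gamma^{-1}A(c_\xi)\zeta|\lesssim\jb t^{-1}\big(o_L|\zeta|+|z|\big)+|g| .
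\end{equation}
Equation \eqref{w} becomes
\[
\dot y+\Gamma Qz=By-\omega_1\omega_2y+|K|\PP F .
\]
The vector $Q^{-1}\se$ is a smooth function of $\omega$. So \eqref{coeff}, \eqref{late} and \eqref{slow} give
\begin{equation}\label{fast1}
|\dot z+\Gamma Qz|\lesssim\lambda(|z|+|\zeta|)+|y_\perp|+|g|+|K||F| .
\end{equation}
For the transverse components, we use
\[
(Qz)_\perp=y_\perp+\big((n-1)\se\cdot y-i\ell\cdot\zeta\big)\se_\perp,\qquad|(By)_\perp|\le2|\omega_1||y_2|,\qquad|(\PP F)_\perp|\le2|F_\perp|+|\omega_1||F| .
\]
With \eqref{e} and \eqref{late}, these give
\begin{equation}\label{fast2}
|\dot y_\perp+\Gamma y_\perp|\lesssim\lambda\Gamma(|z|+|\zeta|)+\lambda|y_\perp|+|K|\big(|F_\perp|+\lambda|F|\big).
\end{equation}

Let $N_1$, $N_2$ and $N_3$ be the suprema of $|\zeta|/\mathcal W$, $|z|/\mathcal W$ and $|y_\perp|/(\lambda\mathcal W)$ over a bounded interval $[t_\xi,T]$. At $t_\xi$ these three ratios are at most a constant $C_L$, by the previous subsection.

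Since $W$ decreases and $a_1<1$, the logarithmic derivatives of $\mathcal W$ and $\lambda\mathcal W$ are at least $-2/\jb t$. For large $L$ this is at least $-n_0\Gamma/2$. Consequently, an inequality $\frac d{dt}|z|\le-n_0\Gamma|z|+N\Gamma\mathcal W$ with constant $N$ implies $|z|/\mathcal W\le C_L+2N/n_0$. The same holds for $y_\perp$ with the weight $\lambda\mathcal W$. Using \eqref{normal} and \eqref{late} in \eqref{fast1} and \eqref{fast2}, we get
\begin{equation}\label{N23}
N_2\lesssim C_L+o_L(N_1+N_2+N_3),\qquad N_3\lesssim C_L+N_1+N_2+o_LN_3 .
\end{equation}

The spectra of the matrices $A(c)$, $0\le c\le1/n$, lie in a compact subset of $\{\operatorname{Re}>a_2\}$. A contour integral then gives $|e^{-sA(c)}|\lesssim e^{-a_2s}$ for $s\ge0$, uniformly in $c$. So the propagator of the left side of \eqref{slow} is $\lesssim(\jb s/\jb t)^{a_2}$. By \eqref{gain}, the source $g$ contributes $\lesssim\jb t^{\delta-a_2}W^{-1}\le\mathcal W$ to $|\zeta|$. Since $a_1<a_2$, Duhamel's formula yields
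\begin{equation}\label{N1}
N_1\lesssim C_L+o_LN_1+N_2 .
\end{equation}
For large $L$, \eqref{N1} and the second inequality in \eqref{N23} give $N_1+N_3\lesssim C_L+N_2$. The first inequality in \eqref{N23} then gives $N_2\lesssim C_L$. These bounds are uniform in $T$ and $\xi$. This proves \eqref{goal} and Proposition \ref{linprop}. \qed

\subsection{Construction of the Coordinates}

\begin{proof}[Proof of Proposition \ref{gauge}]
Normalize the given mode so that
\[
W|\tilde v_1|\le\jb t^{-a_1}\frac{1+\lambda}{\jb K},\qquad W|\tilde v_\perp|\le\jb t^{-a_1}\frac\lambda{\jb K}.
\]
Let $\phi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\varphi=\phi\big(32\jb K/\jb t\big),\qquad\psi=\phi\big(8\jb K/\jb t\big),\qquad f=\tilde v_1-\jb t\tilde v_2 .
\]
Then $\psi\varphi=\varphi$, and $\jb K\ge\jb t/32$ on the support of $1-\varphi$. Hence
\begin{equation}\label{f}
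W|f|\lesssim\jb t^{-a_1}\frac{\jb\xi}{\jb K},\qquad W|(1-\varphi)f|\lesssim\jb t^{-a_1}\frac{\jb\xi}{\jb K+\jb t}.
\end{equation}
In each case below we define $\chi$ and then put $r=\tilde v+\chi_2e_1-\dot\chi$. The construction is linear, has real coefficients and is even in $\xi$, so it preserves real fields.

\emph{The case $k=0$.} Here $K=\xi$ and $\lambda/\jb K=\jb t^{-1}$. Let
\[
\chi_1=\chi_3=0,\qquad\chi_2=-\frac1{\jb t}\int_0^t\varphi f\,ds .
\]
This vanishes unless $\jb K\le\jb t/16$. By \eqref{f}, \eqref{gain} and $a_1<1$,
\[
W|\chi_2|\lesssim\frac1{\jb t}\int_0^t\G(t,s)\jb s^{-a_1}ds\le\frac{\jb t^{-a_1}}{\jb\xi}\int_0^t\G(t,s)\lambda(s)\,ds\lesssim\frac{\jb t^{\delta-a_1}}{\jb K}.
\]
From $\jb t\dot\chi_2+\chi_2=-\varphi f$ we get $W|\dot\chi_2|\lesssim\jb t^{\delta-a_1-1}$. Finally,
\[
r_\perp=\tilde v_\perp-\dot\chi_\perp,\qquad\rho=f+\chi_2+\jb t\dot\chi_2=(1-\varphi)f .
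\]
All the bounds in \eqref{C} follow if $\delta\le a_1-p$.

\emph{The case $k\ne0$.} Let
\[
\Xi(t)=\int_0^t\big(I+(t-s)e_1\otimes e_2\big)\varphi(s)\tilde v(s)\,ds,\qquad\chi=\psi\,\Xi .
\]
Then $\chi$ is long and $\dot\Xi=\Xi_2e_1+\varphi\tilde v$. Therefore
\begin{equation}\label{r}
\dot\chi=\chi_2e_1+\varphi\tilde v+\dot\psi\,\Xi,\qquad r=(1-\varphi)\tilde v-\dot\psi\,\Xi .
\end{equation}
On the support of $\psi$, Lemma \ref{geom} gives $\lambda\ge|k|/4$. There \eqref{gain} applies, and
\begin{equation}\label{Xi}
W|\Xi|\lesssim\frac{\jb t^{-a_1}}{\jb K}\int_0^t\jb{t-s}^3\G(t,s)\varphi(s)\lambda(s)\,ds\lesssim\frac{\jb t^{4\delta-a_1}}{\jb K}.
\end{equation}
If $4\delta\le a_1-p$, then \eqref{f}, \eqref{r} and \eqref{Xi} give \eqref{C}, apart from the contribution of $\dot\psi\,\Xi$.

This last term is small because the two cutoffs are separated. Suppose that $\dot\psi(t)\ne0$ and $\varphi(s)\ne0$, with $s\le t$. Then $\jb{K(t)}\ge\jb t/8$ and $\jb{K(s)}\le\jb t/16$, so $|k|(t-s)\ge\jb t/16$. It follows that $\lambda(t)(t-s)\ge\jb t/64$, and \eqref{G} gives
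\[
\G(t,s)\le\exp\big(-\sigma_1\jb t^{1-\delta}/64\big).
\]
Use this for one factor $\G^{1/2}$ in \eqref{Xi}, and the first bound in \eqref{gain} for the other. On the support of $\psi$ we have $|k|\le\jb t$, so $|\dot\psi|\lesssim1$. We obtain $W|\dot\psi\,\Xi|\lesssim\jb t^{-4}$. On that support we also have $\lambda/\jb K\gtrsim\jb t^{-1}$ and $\jb\xi/(\jb K+\jb t)\gtrsim1$. Thus the contributions of $\dot\psi\,\Xi$ to $\dot\chi$, $r_\perp$ and $\rho$ all satisfy \eqref{C}.
\end{proof}

\section{Nonlinear Estimates}\label{nonlinear}

We now prove Lemma \ref{key}. In this section, membership in a space with index $p$ includes the norm bound $\lesssim\|U\|_\X$. Membership in a space with index $2p$ includes the bound $\lesssim\|U\|_\X^2$. Products are estimated by Lemma \ref{product}. Every expression below is a convergent series of bounded multilinear maps of $U$, which gives the holomorphy.

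\subsection{Derivatives and Transport Terms}

By Lemma \ref{geom}, $\kappa\ge1/4$ on the Fourier support of $\chi_1$. The definition of $\X$ therefore gives
\begin{equation}\label{basic}
\nabla v,\ \nabla\chi\in\OO_p(1),\qquad\nabla v_\perp,\ \nabla\chi_1\in\OO_p(\kappa),\qquad\nabla\D\chi\in\OO_p(\lambda),\qquad\nabla\D\chi_1\in\OO_p(\kappa\lambda).
\end{equation}
In particular, for each $j$, one of $v_j$ and $\chi_j$ carries a factor $\kappa$. Since $|k|\le2\kappa\jb K$, replacing $\nabla$ by $\partial_1$ gains a further factor $\kappa$.

Let $\nabla f\in\OO_p(M)$, where $M\in\{1,\kappa,\jb K,\kappa\jb K\}$. As $\nabla\chi$ is long, the series $\nabla^\chi f=\sum_{i\ge0}(-\nabla\chi)^i\nabla f$ converges in $\OO_p(M)$, by applying Lemma \ref{product} to one factor at a time. The identity $\partial_i^\chi f=\partial_if-\partial_i\chi\cdot\nabla^\chi f$ then yields
\begin{equation}\label{chain}
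(\nabla^\chi-\nabla)f\in\OO_{2p}(M),\qquad\partial_1f\in\OO_p(\kappa M),\qquad(\partial_1^\chi-\partial_1)f\in\OO_{2p}(\kappa M).
\end{equation}
Next, $(\sM-I)G=G_j\nabla\chi_j$. So \eqref{basic} gives, for $a\ge0$,
\begin{equation}\label{Mbound}
\|(\sM-I)G\|_{\A_{a+p}(\Phi)}\lesssim\|U\|_\X\|G\|_{\A_a(\Phi)} .
\end{equation}
Finally, Lemma \ref{transport} gives
\begin{equation}\label{tr}
r\cdot\nabla\zeta\in\OO_{2p}(\lambda),\qquad r\cdot\nabla\chi\in\OO_{2p}(\lambda\jb K^{-1}),\qquad r\cdot\nabla v\in\A_{2p}(\lambda\jb K^{-1}).
\end{equation}
This contains the required bound on $r\cdot\nabla\chi$. Since $\lambda\jb K^{-1}\le\Phi$, \eqref{Mbound} also shows that $\sM(r\cdot\nabla v)\in\A_{2p}(\Phi)$.

\subsection{Terms from the Change of Coordinates}

We begin with $d$. By \eqref{basic} and \eqref{chain},
\[
\curl d=-\nabla v_j\times\nabla\chi_j\in\OO_{2p}(\kappa),\qquad\dv d=\big((\partial_j-\partial_j^\chi)v_j\big)^\circ\in\OO_{2p}(\kappa).
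\]
In the divergence, the factor $\kappa$ comes from the derivative when $j=1$, and from $v_j$ when $j=2,3$. Hence
\begin{equation}\label{gradd}
\nabla d\in\OO_{2p}(\kappa).
\end{equation}
For the mode $\xi=0$, we use $J-1\in\OO_p(1)$ and $v\in\A_p(1)$, which give $(J-1)v\in\A_{2p}(1)$. Altogether, $d\in\A_{2p}(\jb K^{-1})$.

The component $d_1$ appears in the second component of $F$, so it needs one more factor $\kappa$. The formula for $\curl d$ gives
\[
\nabla d_1=\partial_1d+\partial_1v_j\nabla\chi_j-\partial_1\chi_j\nabla v_j\in\OO_{2p}(\kappa^2).
\]
Indeed, each term gains one factor from $\partial_1$, and one from \eqref{basic} or \eqref{gradd}. Since $\kappa\jb K^{-1}\le\Phi$, we conclude that $(d_1e_2-d_2e_1)^\circ\in\A_{2p}(\Phi)$.

For the projected term in \eqref{F}, \eqref{basic} and $\kappa\le\lambda$ give
\[
\curl\big(v_j\nabla\D\chi_j-v_2\nabla\chi_1\big)=\nabla v_j\times\nabla\D\chi_j-\nabla v_2\times\nabla\chi_1\in\OO_{2p}(\kappa\lambda).
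\]
For any field $G$ and $\xi\ne0$, we have $|\widehat{\PP G}|=|\widehat{\curl G}|/|K|$. So the projected term lies in $\OO_{2p}(\kappa\lambda\jb K^{-1})\subset\A_{2p}(\Phi)$.

\subsection{Stress and Heating Terms}

For a symmetric matrix $S$, let $S_{\perp\perp}$ denote the block $(S_{ij})_{i,j\in\{2,3\}}$. By \eqref{basic} and \eqref{chain},
\[
\sS v\in\OO_p(1),\quad(\sS v)_{\perp\perp}\in\OO_p(\kappa),\quad\sS^\chi v-\sS v\in\OO_{2p}(1),\quad(\sS^\chi v-\sS v)_{\perp\perp}\in\OO_{2p}(\kappa).
\]
The Taylor coefficients of $\mathcal M$, $\tau$ and $H$ satisfy Cauchy bounds uniformly in $t$. We may therefore substitute $(\zeta,\sS^\chi v)$ into their series and sum in the algebra $\OO_0(1)$. With $\tau^N\coloneqq\tau^\chi-\tau^L(\zeta,\sS(v-d))$, and using \eqref{gradd}, we get
\[
\mathcal M-1,\ \tau^\chi\in\OO_p(1),\qquad\tau^N\in\OO_{2p}(1),\qquad H(\zeta,\sS^\chi v)-H^L\big(\zeta,\sS(v-d)\big)\in\OO_{2p}(1).
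\]
Since $\bar\gamma^{-1}\lesssim\lambda$, the last bound and \eqref{tr} give $g\in\OO_{2p}(\lambda)$.

For the stress, the essential point is that $E_{\perp\perp}=0$. It gives
\[
\tau^\chi_{\perp\perp}=\mathcal M\,(\sS^\chi v)_{\perp\perp}\in\OO_p(\kappa),\qquad\tau^N_{\perp\perp}=\big(\mathcal M\,\sS^\chi v-\sS v+\sS d\big)_{\perp\perp}\in\OO_{2p}(\kappa).
\]
Consider the $i$th component of the divergence of a symmetric tensor, with $i\in\{2,3\}$. Each of its terms contains either a derivative in the first direction or an entry of the $\perp\perp$ block. Hence \eqref{chain}, with $M=\jb K$ and $M=\kappa\jb K$, gives
\[
\dv^\chi\tau^\chi\in\A_p(\jb K),\qquad(\dv^\chi-\dv)\tau^\chi\in\A_{2p}(\jb K),\qquad\dv\tau^N\in\A_{2p}(\jb K).
\]
The second line of \eqref{F} equals
\[
(\sM-I)\,\nu\dv^\chi\tau^\chi+\nu(\dv^\chi-\dv)\tau^\chi+\nu\dv\tau^N .
\]
It lies in $\A_{2p}(\Phi)$, by $\nu\jb K\le\Phi$ and \eqref{Mbound}. All terms of $F$ have now been estimated. This proves Lemma \ref{key}, and with it Theorem \ref{main}. \qed

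\section{Appendix}

We record here the elementary facts about the weights which were used above.

\begin{lemma}\label{geom}
We have $|k|\le2\kappa\jb K$. If $\jb K\le\jb t/2$, then $\lambda\ge|k|/4$ and $\jb K\le2\jb\xi$.
\end{lemma}

\begin{proof}
The first claim follows from $|k|\le|K|$ and $|k|\jb t\le|k|+|\eta|+|K|\le2\jb\xi\jb K$. The other two are trivial if $k=0$. If $k\ne0$, then $\jb t\ge2\jb K\ge4$, so $t\ge\frac34\jb t$. Hence $|\eta|\ge|k|t-|K|\ge\frac14|k|\jb t$, which gives both.
\end{proof}

In a product, let $\xi'$ and $\xi''$ be the frequencies of the two factors, and let $\xi=\xi'+\xi''$. Primes on a weight indicate where it is evaluated. With $\Pi=\min(\jb{\xi'},\jb{\xi''})$, the triangle inequality gives
\begin{equation}\label{Pi}
W\lesssim\Pi^{-6}W'W'',\qquad\lambda',\lambda''\le\Pi\lambda,\qquad\kappa',\kappa''\le\Pi\kappa,\qquad\jb{\xi'}\jb{\xi''}\le\Pi^2\jb\xi .
\end{equation}
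By the first inequality and Young's inequality in $\ell^1$, we have $\|f_1f_2\|_{a+a',M}\lesssim\|f_1\|_{a,M_1}\|f_2\|_{a',M_2}$ whenever
\begin{equation}\label{crit}
M_1'M_2''\lesssim\Pi^6M
\end{equation}
on the Fourier supports of the factors.

\begin{lemma}\label{product}
Let $a,a',i,j\ge0$ and $i+j\le2$. Multiplication is bounded from $\OO_a(\kappa^i)\times\OO_{a'}(\kappa^jM)$ to $\OO_{a+a'}(\kappa^{i+j}M)$ for $M\in\{1,\lambda\}$. If the first factor is long, this also holds for $M\in\{\jb K,\Phi\}$.
\end{lemma}

\begin{proof}
By \eqref{Pi} and \eqref{crit}, it suffices to show that $M''\lesssim\Pi^2M$. This is clear for $M=1$ and $M=\lambda$. Suppose now that $\jb{K'}\le\jb t/4$, so that $\jb{K'}\le2\jb{\xi'}$ by Lemma \ref{geom}.

If $\jb{K''}\ge2\jb{K'}$, then $\jb{K''}\le2\jb K$. Otherwise $\jb{K''}\le4\jb{\xi'}$ and $\jb{K''}\le\jb t/2$, and Lemma \ref{geom} gives $\jb{K''}\le2\jb{\xi''}$ as well. In both cases $\jb{K''}\le4\Pi\jb K$.

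Moreover, $\jb K\le\jb{K'}\jb{K''}\le2\jb{\xi'}\jb{K''}$. Therefore
\[
\frac{\lambda''}{\jb{K''}}\le\frac{2\jb{\xi'}\jb{\xi''}}{\jb t\jb K}\le2\Pi^2\frac\lambda{\jb K}.
\]
These two bounds treat $M=\jb K$ and $M=\Phi$.
\end{proof}

\begin{lemma}\label{transport}
Let $(\chi,r)\in\mathcal C$ and $M\in\{1,\jb K^{-1},\kappa\jb K^{-1}\}$. Then
\[
\|r\cdot\nabla f\|_{2p,\lambda M}\lesssim\|(\chi,r)\|_{\mathcal C}\|f\|_{p,M}.
\]
\end{lemma}

\begin{proof}
Write
\[
r\cdot\nabla f=\rho\,\partial_1f+r_2(\partial_2+\jb t\partial_1)f+r_3\partial_3f .
\]
The three derivatives have symbols $ik$, $i(\eta+k)$ and $i\xi_3$, each of size $\lesssim\jb\xi$. The weights of $\rho$ and $r_\perp$ in \eqref{C} are at most $\lambda$, and $\lambda'\jb{\xi''}\le\Pi^2\lambda$. This proves the case $M=1$.

Let $M=\jb K^{-1}$. For the terms with $r_\perp$, \eqref{crit} follows from the same bound and $\jb K\le\jb{K'}\jb{K''}$. For the term with $\rho$, we use $\jb K\le\jb{K'}+\jb{K''}$ and Lemma \ref{geom}:
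\[
\frac{\jb{\xi'}}{\jb{K'}+\jb t}\,\frac{|k''|}{\jb{K''}}\,\jb K\le\jb{\xi'}\frac{|k''|}{\jb{K''}}+\frac{\jb{\xi'}|k''|}{\jb t}\le\frac{3\jb{\xi'}\jb{\xi''}}{\jb t}\le3\Pi^2\lambda .
\]
The case $M=\kappa\jb K^{-1}$ costs one more factor $\Pi$, since $\kappa''\le\Pi\kappa$.
\end{proof}

\end{document}
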